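\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\erre}{\mathbb{R}}
\newcommand{\ricc}{\operatorname{Ric}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sff}{\mathrm{II}}
\newcommand{\p}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\textbf{Remark}}
\numberwithin{equation}{section}

\title[On the instability criterion for Robin problems]{On the instability
criterion for semilinear Robin problems on Riemannian manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bandle, Mastrolia,
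Monticelli and Punzo on the instability of solutions of $\Delta u+f(u)=0$,
$\p_\nu u+\alpha u=0$ in domains with nonnegative Ricci curvature. The Robin
condition says that the vector field $T=\nabla u+\alpha u\nu$ is tangent to the
boundary. Both boundary hypotheses of the theorem appear when $T$ and $\nabla u$
are interchanged in a single integral. No decomposition of the Hessian or of the
Laplacian along the boundary is required.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the instability of solutions of
\begin{equation}\label{problem}
\Delta u+f(u)=0\ \text{ in }\Omega,\qquad
\p_\nu u+\alpha u=0\ \text{ on }\p\Omega .
\end{equation}
Throughout, $(M,g)$ is a Riemannian manifold of dimension $m\ge2$, and
$\Omega\subset M$ is a domain with compact closure, smooth nonempty boundary and
outer unit normal $\nu$. We take $f\in C^1(\erre)$ and $\alpha\in\erre$. The
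linearization of \eqref{problem} at $u$ has the quadratic form and the lowest
eigenvalue
\[
Q(\phi)=\int_\Omega\big(|\nabla\phi|^2-f'(u)\phi^2\big)\,d\mu
+\alpha\int_{\p\Omega}\phi^2\,d\sigma,\qquad
\lambda_1=\inf_{\phi\in H^1(\Omega)\setminus\{0\}}
\frac{Q(\phi)}{\int_\Omega\phi^2\,d\mu},
\]
and $u$ is called \emph{unstable} when $\lambda_1<0$.

\smallskip

For $\alpha=0$, the instability of nonconstant solutions in convex Euclidean
domains goes back to Casten and Holland \cite{CH} and to Matano \cite{M}.
Riemannian versions are due to Jimbo \cite{J} and to Bandle, Punzo and Tesei
\cite{BPT}. The case of arbitrary $\alpha$ was treated by Bandle, Mastrolia,
Monticelli and Punzo \cite{BMMP}. Let $\tilde g$, $\sff$ and $H$ be the induced
metric, the second fundamental form and the mean curvature of $\p\Omega$, with
$H=-1$ for the Euclidean unit ball. Their main result
\cite[Theorem 4.4]{BMMP} states that $u$ is unstable if $\ricc\ge0$,
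$\sff-\alpha\tilde g\le0$, and the number
\begin{equation}\label{defB}
B(u):=\int_{\p\Omega}\big(\alpha^3u^2+\alpha uf(u)+\alpha^2(m-1)Hu^2\big)\,d\sigma
\end{equation}
is negative.

As in the Neumann case, Bochner's formula bounds $Q(|\nabla u|)$ by the boundary
integral of $\frac12\p_\nu|\nabla u|^2+\alpha|\nabla u|^2$. The work lies in
evaluating this integral, and in \cite{BMMP} it takes three steps. A
decomposition theorem, proved with moving frames, isolates $\Hess(u)(\nu,\nu)$.
This term is then eliminated by comparing the Laplacians of $M$ and of
$\p\Omega$. Finally the Laplacian of $\p\Omega$ is removed by an integration by
parts on the boundary. Dipierro, Pinamonti and Valdinoci approached the theorem,
and its analogue for nonlinear boundary conditions, through a geometric
Poincar\'e inequality \cite{DPV1} (see \cite{DPV2} for the plane); they use the
same three steps. One could also quote Reilly's formula \cite{R}, as is done for
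Robin eigenfunctions in \cite{LP}, but this only moves the computation into the
proof of that formula (see e.g. \cite[\S2.2]{KM}).

\smallskip

Our purpose is to dispense with these three steps. Extend $\nu$, once and for
all, to a smooth vector field on $\overline\Omega$ which has unit length near
$\p\Omega$; for instance, cut off $-\nabla\operatorname{dist}(\cdot,\p\Omega)$.
Put
\begin{equation}\label{defT}
X=\nabla u,\qquad T=\nabla u+\alpha u\nu\qquad\text{in }\overline\Omega .
\end{equation}
By the Robin condition, $T$ is tangent to $\p\Omega$. The product rule shows
that each of the three boundary quantities in the problem is a single term in
$X$ and $T$:
\begin{itemize}
\item $g(\nabla_XT,\nu)$ is the integrand that has to be evaluated;
\item $g(\nabla_TX,\nu)$ is $(\sff-\alpha\tilde g)(T,T)$;
\item $g(X,\nu)\diver T$ is the integrand of $B(u)$.
\end{itemize}
The integral of the first is the sum of the integrals of the other two. This
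holds for any $X$ and any $T$ tangent to the boundary, because the bilinear form
of Bochner's formula is symmetric.

The test function $|\nabla u|$ and the interior estimate are those of
\cite{BPT,BMMP}. The two vector field identities that we use are classical (see
Yano \cite{Y} for this circle of formulas), and we include their proofs. The
contribution of this note is the use of the field $T$ and the resulting
treatment of the boundary term.

\smallskip

Section \ref{plane} shows the mechanism in the plane and is not needed later.
Section \ref{tools} contains the two identities. In Section \ref{main} we prove
the theorem and then, for completeness, treat the borderline case $B(u)=0$.

\section{The planar case}\label{plane}

Let $\Omega\subset\erre^2$ and $u\in C^3(\overline\Omega)$. Denote by $s$ the
arc length and by $\kappa=-H$ the curvature of $\p\Omega$. Since
$\Delta u_{x_i}+f'(u)u_{x_i}=0$, the test functions $u_{x_i}$ of \cite{CH} give
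\[
\lambda_1\int_\Omega|\nabla u|^2\,dx\le Q(u_{x_1})+Q(u_{x_2})
=\int_{\p\Omega}\big(\nabla_XX\cdot\nu+\alpha|X|^2\big)\,ds
=\int_{\p\Omega}\nabla_XT\cdot\nu\,ds .
\]
The field $\nabla_XT-\nabla_TX+(\diver X)T-(\diver T)X$ is the rotated gradient
$(-\psi_{x_2},\psi_{x_1})$ of $\psi=\det(X,T)$, so its flux through $\p\Omega$
is zero. We may therefore replace $\nabla_XT\cdot\nu$ by
$\nabla_TX\cdot\nu-\alpha u\diver T$ in the last integral. On $\p\Omega$ we have
$\nabla_TX\cdot\nu=T(-\alpha u)-X\cdot\nabla_T\nu=-(\alpha+\kappa)u_s^2$ and
$\diver T=-f(u)-\alpha^2u+\alpha\kappa u$. Hence
\[
\lambda_1\int_\Omega|\nabla u|^2\,dx\le B(u)-\int_{\p\Omega}(\alpha+\kappa)u_s^2\,ds ,
\]
and $u$ is unstable if $\alpha+\kappa\ge0$ and $B(u)<0$. This is
\cite[Theorem 2.1]{BMMP}.

\section{Two tools from Riemannian geometry}\label{tools}

We keep the sign conventions of \cite{BMMP}: $\sff(Y,Z)=-g(\nabla_Y\nu,Z)$ for
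$Y,Z$ tangent to $\p\Omega$, and $(m-1)H=\tr\sff$. Since $|\nu|=1$ near
$\p\Omega$, we have on $\p\Omega$
\begin{equation}\label{basic}
g(\nabla_Y\nu,\nu)=0,\qquad \diver\nu=-(m-1)H,\qquad
g(\nabla_TT,\nu)=\sff(T,T)
\end{equation}
for every vector $Y$ and every vector field $T$ tangent to $\p\Omega$. The last
equality is the derivative of $g(T,\nu)=0$ along $T$.

In this section $X$, $Y$ and $T$ are arbitrary vector fields of class
$C^2(\overline\Omega)$, and $\nabla X$ is the endomorphism $Z\mapsto\nabla_ZX$.

\begin{lemma}\label{lemA}
We have
\begin{equation}\label{ricci}
\diver(\nabla_XY)-X(\diver Y)=\tr(\nabla X\circ\nabla Y)+\ricc(X,Y).
\end{equation}
In particular, the left-hand side is symmetric in $X$ and $Y$.
\end{lemma}

\begin{proof}
By the product rule,
\[
\nabla_j(X^i\nabla_iY^j)-X^i\nabla_i\nabla_jY^j
=\nabla_jX^i\,\nabla_iY^j+X^i(\nabla_j\nabla_i-\nabla_i\nabla_j)Y^j .
\]
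The last term is $\ricc(X,Y)$, by the definition of the Ricci tensor.
\end{proof}

\begin{lemma}\label{lemB}
If $T$ is tangent to $\p\Omega$, then
\begin{equation}\label{swap}
\int_{\p\Omega}g(\nabla_XT,\nu)\,d\sigma
=\int_{\p\Omega}g(\nabla_TX,\nu)\,d\sigma
+\int_{\p\Omega}g(X,\nu)\diver T\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let $W=\nabla_XT-\nabla_TX+(\diver X)T-(\diver T)X$. By the symmetry in Lemma
\ref{lemA},
\[
\diver W=\big[\diver(\nabla_XT)-X(\diver T)\big]
-\big[\diver(\nabla_TX)-T(\diver X)\big]=0 .
\]
Hence $\int_{\p\Omega}g(W,\nu)\,d\sigma=0$, and this is \eqref{swap} because
$g(T,\nu)=0$.
\end{proof}

\section{Instability on Riemannian manifolds}\label{main}

Let $u\in C^3(\overline\Omega)$. The function $|\nabla u|$ is Lipschitz, hence
in $H^1(\Omega)$, and it satisfies Kato's inequality
\begin{equation}\label{kato}
K:=|\Hess(u)|^2-\big|\nabla|\nabla u|\big|^2\ge0\qquad\text{a.e. in }\Omega .
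\end{equation}
Where $\nabla u\ne0$ this is the Cauchy--Schwarz inequality. At a zero of
$\nabla u$ the function $|\nabla u|$ has a minimum, so its gradient vanishes if
it exists.

The next statement is \cite[Proposition 4.3]{BMMP}, written as an identity.

\begin{proposition}\label{prop}
Let $u\in C^3(\overline\Omega)$ solve \eqref{problem}, and let $X,T$ be given by
\eqref{defT}. Then
\begin{equation}\label{identity}
Q(|\nabla u|)+\int_\Omega\big(K+\ricc(X,X)\big)\,d\mu
=\int_{\p\Omega}(\sff-\alpha\tilde g)(T,T)\,d\sigma+B(u).
\end{equation}
\end{proposition}

\begin{proof}
The field $T$ is tangent to $\p\Omega$ by the Robin condition, so \eqref{swap}
holds. We identify its three terms. Differentiating $T=X+\alpha u\nu$ and using
\eqref{basic}, we get for every vector $Y$
\begin{equation}\label{key}
g(\nabla_YT,\nu)=g(\nabla_YX,\nu)+\alpha\,g(X,Y)\qquad\text{on }\p\Omega .
\end{equation}

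\emph{First term.} Since $\nabla X$ is symmetric and $\diver X=-f(u)$, formula
\eqref{ricci} gives
$\diver(\nabla_XX)=|\Hess(u)|^2-f'(u)|X|^2+\ricc(X,X)$. By \eqref{key} with
$Y=X$ and the divergence theorem,
\[
\int_{\p\Omega}g(\nabla_XT,\nu)\,d\sigma
=\int_\Omega\diver(\nabla_XX)\,d\mu+\alpha\int_{\p\Omega}|X|^2\,d\sigma
=Q(|\nabla u|)+\int_\Omega\big(K+\ricc(X,X)\big)\,d\mu .
\]

\emph{Second term.} On $\p\Omega$ we have $g(X,T)=|T|^2$, so \eqref{key} with
$Y=T$ and \eqref{basic} give
\[
g(\nabla_TX,\nu)=\sff(T,T)-\alpha|T|^2 .
\]

\emph{Third term.} On $\p\Omega$, by \eqref{problem} and \eqref{basic},
\[
g(X,\nu)\diver T=-\alpha u\big(\Delta u+\alpha\,\p_\nu u+\alpha u\diver\nu\big)
=\alpha uf(u)+\alpha^3u^2+\alpha^2(m-1)Hu^2 .\qedhere
\]
\end{proof}

The main theorem of \cite{BMMP} follows.

\begin{theorem}[{\cite[Theorem 4.4]{BMMP}}]\label{thm}
Let $f\in C^1(\erre)$, $\alpha\in\erre$, and let $u\in C^3(\overline\Omega)$
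solve \eqref{problem}. Suppose that $\ricc\ge0$ in $\Omega$, that
$\sff-\alpha\tilde g\le0$ on every tangent space of $\p\Omega$, and that
\[
B(u)=\int_{\p\Omega}\big(\alpha^3u^2+\alpha uf(u)+\alpha^2(m-1)Hu^2\big)\,d\sigma<0 .
\]
Then $u$ is unstable.
\end{theorem}

\begin{proof}
By \eqref{kato} and \eqref{identity}, $Q(|\nabla u|)\le B(u)<0$. Hence
$\lambda_1<0$.
\end{proof}

In \cite[Theorem 4.5]{BMMP} the value $B(u)=0$ is also allowed for
$u\not\equiv0$, provided that $\alpha>0$, or that $\alpha<0$ and $u$ has one
sign. The statement without the sign restriction is contained in
\cite[Theorem 1.1]{DPV1}. In the arXiv version of that paper, the last step of
the proof invokes a lemma which assumes $\ricc\not\equiv0$. We therefore give an
argument which covers the Ricci-flat case as well.

\begin{theorem}\label{thm0}
If $\alpha\neq0$ and $u\not\equiv0$, Theorem \ref{thm} holds with $B(u)\le0$ in
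place of $B(u)<0$.
\end{theorem}

\begin{proof}
Suppose that $\lambda_1\ge0$ and let $\phi=|\nabla u|$. The boundary condition
excludes nonzero constant solutions, so $\phi\not\equiv0$. By \eqref{identity},
$Q(\phi)=0$ and $K=0$ a.e. Thus $\phi$ minimizes $Q$ and is a weak solution of
\begin{equation}\label{lin}
\Delta\phi+f'(u)\phi=0\ \text{ in }\Omega,\qquad
\p_\nu\phi+\alpha\phi=0\ \text{ on }\p\Omega .
\end{equation}
A nonnegative, nontrivial weak solution of this equation is positive in
$\Omega$, by the Harnack inequality \cite[Theorem 8.20]{GT}. The unit field
$E=\nabla u/\phi$ then satisfies $\phi^2|\nabla E|^2=K=0$. So $E$ is parallel,
and it extends smoothly to $\overline\Omega$ by parallel transport along the
geodesics normal to $\p\Omega$. Consequently
$\phi=g(\nabla u,E)\in C^2(\overline\Omega)$ and \eqref{lin} holds pointwise. At
a boundary zero of $\phi$, Hopf's lemma \cite[Lemma 3.4]{GT} would give
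$\p_\nu\phi<0$, contrary to \eqref{lin}. Hence $\phi>0$ in $\overline\Omega$.
Put $\eta=g(E,\nu)=-\alpha u/\phi$ on $\p\Omega$.

If $\alpha>0$, then $\diver(uE)=\phi$ leads to the contradiction
\[
0<\int_\Omega\phi\,d\mu=\int_{\p\Omega}u\eta\,d\sigma
=-\alpha\int_{\p\Omega}\frac{u^2}{\phi}\,d\sigma\le0 .
\]

If $\alpha<0$, then $H\le\alpha<0$. Evaluating the symmetric tensor
$\Hess(u)=d\phi\otimes g(E,\cdot)$ on $E$ and $\nu$, we get
$\eta\,E(\phi)=\p_\nu\phi=-\alpha\phi\ne0$, so $\eta$ has no zeros. Since $E$ is
parallel, the tangent field $E-\eta\nu$ has divergence $(m-1)H\eta$ on the
closed manifold $\p\Omega$. This function has no zeros, yet its integral over
each component of $\p\Omega$ vanishes, which is impossible.
\end{proof}

\begin{rem}
If $u$ is constant on each component of $\p\Omega$, then $T=0$ on $\p\Omega$ and
Theorem \ref{thm} needs no hypothesis on $\sff$, as observed in \cite{BMMP}.
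\end{rem}

\begin{rem}
For the condition $\p_\nu u+h(u)=0$ with $h\in C^2(\erre)$, the boundary term of
$Q(\phi)$ is $\int_{\p\Omega}h'(u)\phi^2\,d\sigma$ and one takes
$T=\nabla u+h(u)\nu$. Then \eqref{key} holds with $h'(u)$ in place of $\alpha$,
and the two integrands on the right of \eqref{swap} become
\[
\big(\sff-h'(u)\tilde g\big)(T,T)\qquad\text{and}\qquad
h(u)f(u)+h'(u)h(u)^2+(m-1)H\,h(u)^2 .
\]
These are the quantities that appear in the hypotheses of
\cite[Theorem 1.1]{DPV1}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BMMP} C. Bandle, P. Mastrolia, D. D. Monticelli and F. Punzo,
\emph{On the stability of solutions of semilinear elliptic equations with Robin
boundary conditions on Riemannian manifolds}, SIAM J. Math. Anal. \textbf{48}
(2016), 122--151. Statement numbers refer to arXiv:1507.06876.

\bibitem{BPT} C. Bandle, F. Punzo and A. Tesei, \emph{Existence and nonexistence
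of patterns on Riemannian manifolds}, J. Math. Anal. Appl. \textbf{387} (2012),
33--47.

\bibitem{CH} R. G. Casten and C. J. Holland, \emph{Instability results for
reaction diffusion equations with Neumann boundary conditions}, J. Differential
Equations \textbf{27} (1978), 266--273.

\bibitem{DPV1} S. Dipierro, A. Pinamonti and E. Valdinoci, \emph{Classification
of stable solutions for boundary value problems with nonlinear boundary
conditions on Riemannian manifolds with nonnegative Ricci curvature}, Adv.
Nonlinear Anal. \textbf{8} (2019), 1035--1042; arXiv:1710.07329.

\bibitem{DPV2} S. Dipierro, A. Pinamonti and E. Valdinoci, \emph{Rigidity
results for elliptic boundary value problems: stable solutions for quasilinear
equations with Neumann or Robin boundary conditions}, Int. Math. Res. Not. IMRN
(2020), no. 5, 1366--1384; arXiv:1709.07934.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential
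Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{J} S. Jimbo, \emph{On a semilinear diffusion equation on a Riemannian
manifold and its stable equilibrium solutions}, Proc. Japan Acad. Ser. A Math.
Sci. \textbf{60} (1984), 349--352.

\bibitem{KM} A. V. Kolesnikov and E. Milman, \emph{Brascamp--Lieb type
inequalities on weighted Riemannian manifolds with boundary}, arXiv:1310.2526.

\bibitem{LP} P. D. Lamberti and L. Provenzano, \emph{$H^2$-regularity on convex
domains for Robin eigenfunctions with parameter of arbitrary sign},
arXiv:2507.16726.

\bibitem{M} H. Matano, \emph{Asymptotic behavior and stability of solutions of
semilinear diffusion equations}, Publ. Res. Inst. Math. Sci. \textbf{15} (1979),
401--454.

\bibitem{R} R. C. Reilly, \emph{Applications of the Hessian operator in a
Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\bibitem{Y} K. Yano, \emph{Integral Formulas in Riemannian Geometry}, Marcel
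Dekker, New York, 1970.

\end{thebibliography}

\end{document}
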